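\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title[The damping threshold for the Euler--Poisson system]{A damping threshold of optimal order for global large solutions of the Euler--Poisson system}
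\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the damped Euler--Poisson system on the torus in any dimension, with any smooth pressure law satisfying $p'>0$ and any smooth positive doping profile. We prove that the solution is global as soon as the damping coefficient $\nu$ exceeds a constant times one plus the Lipschitz seminorm of the data plus the part of their critical Besov norm carried by frequencies above $\nu$. The constant depends on the data only through the pointwise bounds of the density. Earlier large-data theorems were isothermal, were limited to dimension at most five, and had thresholds growing at least doubly exponentially with the data. Blow-up examples show that linear growth is optimal, and that the high-frequency term can be omitted only in dimension one. We also obtain relaxation to the steady state at the rate given by the spectral gap of the drift-diffusion equation, and the overdamped limit with error $O(\nu^{-1})$.
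\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the damped Euler--Poisson system on $\T^d=\R^d/\Z^d$, $d\ge1$:
\bq\label{EP}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)+\rho\nabla\phi=-\nu\rho u,\\
&-\Delta\phi=\rho-b .
\end{aligned}
\eq
We write $U=(\rho,u)$ for the density and velocity, and $U_0=(\rho_0,u_0)$ for their initial values. The potential $\phi$ has mean zero. The pressure $p$, the doping profile $b$ and the initial density are assumed to satisfy
\bq\label{hyp}
p\in C^\infty(0,\infty),\quad p'>0,\qquad b\in C^\infty(\T^d),\qquad 0<\rho_1\le\rho_0,\,b\le\rho_2,\qquad \int_{\T^d}(\rho_0-b)\,dx=0 .
\eq
Our aim is to find how large $\nu$ must be, in terms of $U_0$, to prevent singularities.

Without damping, smooth compressible flows can break down \cite{Lax,Sid}. With damping, small perturbations of equilibrium are global. See \cite{STW} for the Euler equations, \cite{XK,CD} for critical Besov spaces, and \cite{HMW,GS} for the Euler--Poisson system; the last paper allows non-flat doping. For the damped Euler equations, one-dimensional critical thresholds are studied in \cite{LL}, and three-dimensional data with large $L^2$ norm and small higher derivatives in \cite{CHTZZ}.

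Peng \cite{Pen} showed that strong damping gives global smooth solutions of the multi-dimensional isothermal Euler equations for large data. Two recent papers carry this over to \eqref{EP} with linear pressure and $b=1$, and they are the closest to ours. Choi and Jung \cite{CJ} work on $\T^d$ with $2\le d\le4$. Peng, Shou and Xu \cite{PSX} work on $\R^d$ with $d\le5$, and leave open whether this restriction can be removed. Both take data in $H^s$ with an integer $s>d/2+1$, and prove global existence, decay at some rate $c/\nu$, and the overdamped limit. Both compare $\rho$ in Sobolev norms with one solution of the drift-diffusion equation. The resulting threshold for $\nu$ is a double exponential of the size of the data in \cite{PSX}, and an iterated exponential in the proof of \cite{CJ}.

We remove the restrictions on the dimension, the pressure and the doping, lower the regularity to the critical one, and obtain a threshold of the correct order.

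\subsection{Main results}

Let $P_{>\lambda}$ be the Fourier projection onto frequencies $|\xi|>\lambda$. Define
\[
\cT_\nu(f):=\int_\nu^\infty\lambda^{d/2}\|P_{>\lambda}f\|_{L^2}\,d\lambda,\qquad
L:=\begin{cases}1+\|\nabla U_0\|_{L^\infty},&d=1,\\ 1+\|\nabla U_0\|_{L^\infty}+\cT_\nu(U_0),&d\ge2.\end{cases}
\]
The quantity $\|f\|_{L^2}+\cT_0(f)$ is a norm for the Besov space $B^{d/2+1}_{2,1}(\T^d)$. This space embeds in $C^1$ and contains $H^s$ for all $s>d/2+1$.

Let $h$ be the enthalpy, $h'(\rho)=p'(\rho)/\rho$. The steady density $\rho_\infty$ is the solution of $\Delta h(\rho_\infty)=\rho_\infty-b$. For $w$ of mean zero we set
\[
\cK w:=h'(\rho_\infty)w+(-\Delta)^{-1}w,\qquad
\lambda_1:=\inf_{w\ne0}\frac{\int\rho_\infty|\nabla\cK w|^2\,dx}{\int w\,\cK w\,dx}>0 .
\]
Thus $\lambda_1$ is the spectral gap of the linearized drift-diffusion equation. If $p(\rho)=\rho$ and $b=1$, then $\lambda_1=1+4\pi^2$.

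\begin{theorem}\label{thm1}
Let $d\ge1$. There are constants $C_0,C,c>0$, depending only on $d,p,b,\rho_1,\rho_2$, with the following property. Suppose that \eqref{hyp} holds, $U_0\in B^{d/2+1}_{2,1}(\T^d)$, and
\bq\label{thr}
\nu\ge C_0L .
\eq

{\rm(i)} System \eqref{EP} has a unique solution $U\in C([0,\infty);B^{d/2+1}_{2,1})$. It satisfies $\rho_1/2\le\rho\le2\rho_2$ and
\begin{gather}
\|\nabla U(t)\|_{L^\infty}\le C\min\big\{L,\,1+\sqrt{\nu/t}\big\},\label{lip}\\
\|(\rho-\rho_\infty,u)(t)\|_{L^2}\le Ce^{-ct/\nu}\|(\rho_0-\rho_\infty,u_0)\|_{L^2}.\label{L2}
\end{gather}

{\rm(ii)} If $U_0\in H^s$ for a real $s>d/2+1$, then $U\in C([0,\infty);H^s)$. If $C_0$ is also allowed to depend on $s$, then
\bq\label{Hs}
\|(\rho-\rho_\infty,u)(t)\|_{H^s}^2+\nu\int_t^\infty\|u\|_{H^s}^2\,dt'\le Ke^{-2\lambda_1t/\nu},\qquad t\ge0,
\eq
where $K$ depends only on $d,p,b,\rho_1,\rho_2,s$ and a bound for $\|U_0\|_{H^s}$.
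\end{theorem}

\begin{remark}\label{rem:Hs}
The number $L$ is nonincreasing in $\nu$, and \eqref{thr} holds if $\nu\ge C(1+\|\nabla U_0\|_{B^{d/2}_{2,1}})$. With $\vartheta=1/(s-d/2)<1$ we also have
\[
\cT_\nu(U_0)\le C\nu^{1-1/\vartheta}\|U_0\|_{\dot H^s},\qquad \|\nabla U_0\|_{L^\infty}\le C\|U_0\|_{L^\infty}^{1-\vartheta}\|U_0\|_{\dot H^s}^{\vartheta}.
\]
So for data in a bounded subset of $L^\infty$, the sublinear condition $\nu\ge C(1+\|U_0\|_{\dot H^s})^{\vartheta}$ suffices.
\end{remark}

\begin{remark}
The linearization of \eqref{EP} has a mode with decay rate $\nu/2-\sqrt{\nu^2/4-\lambda_1}=\lambda_1/\nu+O(\nu^{-3})$. The rate in \eqref{Hs} agrees with it to leading order.
\end{remark}

\begin{remark}\label{rem:Rd}
The existence proof also works on $\R^d$. Let $b=1$, $\rho_1\le\rho_0\le\rho_2$, $(\rho_0-1,u_0)\in H^s(\R^d)$ with $s>d/2+1$, and $E_0:=\|(\rho_0-1,u_0,\nabla\phi_0)\|_{L^2}<\infty$. We show in Section \ref{ss:glob} that the solution is global if $\nu\ge C_0(L+E_0^9)$. In particular, the existence statement of \cite{PSX} holds in every dimension.
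\end{remark}

For the overdamped limit we use the slow time $\tau=t/\nu$ and put
\[
\rho_\nu(\tau):=\rho(\nu\tau),\qquad J_\nu(\tau):=\nu(\rho u)(\nu\tau),\qquad \cA(\rho):=\nabla p(\rho)+\rho\nabla(-\Delta)^{-1}(\rho-b).
\]
The next result extends the isothermal error estimates of \cite{CJ,PSX} to the present setting.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}(ii), the problem
\bq\label{DD}
\pa_\tau\bar\rho+\nabla\cdot\bar J=0,\qquad\bar J=-\cA(\bar\rho),\qquad\bar\rho(0)=\rho_0
\eq
has a unique solution in $L^\infty(0,\infty;H^s)$ that is bounded away from zero, and
\[
\sup_{\tau\ge0}e^{\lambda_1\tau}\|\rho_\nu-\bar\rho\|_{H^{s-1}}^2+\int_0^\infty e^{\lambda_1\tau}\Big(\|\rho_\nu-\bar\rho\|_{H^s}^2+\|J_\nu-\nu e^{-\nu^2\tau}\rho_0u_0-\bar J\|_{H^{s-1}}^2\Big)d\tau\le\frac K{\nu^2}.
\]
\end{theorem}

Finally, we show in what sense \eqref{thr} is optimal.

\begin{theorem}\label{thm3}
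Let $b=\rho_0=1$.

{\rm(i)} Let $d\ge1$ and let $p$ be convex. There are $V\in C_c^\infty(B_1;\R^d)$ and $M_0,c,C>0$ such that, for all $M\ge M_0$ and $\lambda\ge8$, the solution with $u_0(x)=MV(\lambda x)$ is global if $\nu\ge CM\lambda$, and blows up in finite time if $\nu\le cM\lambda$.

{\rm(ii)} Let $d\ge2$ and $p(\rho)=\rho$. For all $\nu,\delta>0$ there is $u_0\in C^\infty(\T^d)$ with $\|u_0\|_{C^1}\le\delta$ whose solution blows up in finite time.
\end{theorem}

By (i), the linear dependence on $L$ cannot be improved. Fixing $M$, we see that neither can the exponent $\vartheta$ in Remark \ref{rem:Hs}. By (ii), a threshold involving only the Lipschitz norm and the density bounds exists for the isothermal system exactly when $d=1$. We do not claim that $\cT_\nu$ is the weakest possible high-frequency term, and we do not optimize $C_0$.

\subsection{Ideas of the proof}

We measure length and time in units of $1/\nu$. The data then vary slowly but have large oscillation, and we estimate the solution pointwise and in the uniformly local spaces of Kato \cite{Kat}. A possibly large initial velocity is removed by passing to moving frames.

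As in \cite{CJ}, the modified density $\rho+\pa_t\rho$ solves a parabolic equation up to errors. After mollification at an intermediate scale these errors are small, and we use the equation twice. A truncation argument shows that the maximum principle fails only by an amount that is summable over all time scales. The De Giorgi--Nash theorem gives a H\"older bound at large scales which does not involve the bootstrap constant.

We then split frequencies at the damping scale, as in \cite{CD}. High frequencies decay by a compensated energy estimate of the kind used in \cite{XK,CD}. For low frequencies we freeze the sound speed at a point and use the damped wave kernel. The freezing error is quadratic in the oscillation of $\rho$. By the H\"older bound, its contribution is \emph{sublinear} in the bootstrap constant. No Gr\"onwall factor depending on the size of the data appears, and this is why the threshold is linear.

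Theorem \ref{thm3}(i) adapts the virial argument of \cite{Sid,STW}. Part (ii) rests on focusing, the mechanism behind the failure of $L^p$ estimates for hyperbolic systems \cite{Rau}. A converging circular wave with a corner scatters an outgoing wave whose gradient is logarithmically large. That wave breaks by the Riccati mechanism of \cite{Lax}.

\subsection{Organization of the paper}

Section \ref{s:pre} contains the tools. The density is estimated in Section \ref{s:den} and the gradient in Section \ref{s:grad}. Sections \ref{s:1}, \ref{s:2} and \ref{s:3} prove the three theorems. Unless stated otherwise, $C$ and $c$ depend only on $d,p,b,\rho_1,\rho_2$.

\section{Preliminaries}\label{s:pre}

We write $\|\cdot\|_\infty$ for the sup norm and $\Lambda=(1-\Delta)^{1/2}$. The norm and inner product of $H^r(\T^d)$ are $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle_r$.

\subsection{Local well-posedness and the steady state}

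We use the local theory of symmetrizable hyperbolic systems \cite{Kat,Maj,XK}, \cite[Chapter 4]{BCD} in the following form. The Poisson force is a smoothing affine function of $\rho$ and does not affect it.

\begin{theorem}\label{lwp}
If \eqref{hyp} holds and $U_0\in B^{d/2+1}_{2,1}$, then \eqref{EP} has a unique maximal solution $U\in C([0,T^*);B^{d/2+1}_{2,1})\cap C^1([0,T^*)\times\T^d)$ with $\rho>0$. If $T^*<\infty$, then $\|U\|_{W^{1,\infty}}+\|1/\rho\|_\infty$ is unbounded on $[0,T^*)$. If $U_0\in H^s$ with $s>d/2+1$, then $U\in C([0,T^*);H^s)$.
\end{theorem}

The constants $h(\rho_1)$ and $h(\rho_2)$ are a subsolution and a supersolution of $\Delta z=h^{-1}(z)-b$. Hence $\rho_\infty$ exists, is smooth and takes values in $[\rho_1,\rho_2]$; compare \cite{GS}. It is unique by monotonicity, and its potential satisfies $\nabla\phi_\infty=-\nabla h(\rho_\infty)$.

On functions of mean zero, $(w,z)_*:=\int w\,\cK z\,dx$ is equivalent to the $L^2$ inner product. By Poincar\'e's inequality, $(w,w)_*\le C\|w\|_0\|\nabla\cK w\|_0$, and it follows that $\|\nabla\cK w\|_0\simeq\|w\|_1$. By the Lax--Milgram lemma, $\cK$ maps the mean-zero functions of $H^1$ onto $H^1/\R$. Consequently
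\[
\cL w:=-\nabla\cdot(\rho_\infty\nabla\cK w)
\]
is self-adjoint for $(\cdot,\cdot)_*$ and has an orthonormal eigenbasis $e_k$ with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. By duality,
\bq\label{dual}
\sum_k\lambda_k^{-1}(w,e_k)_*^2\simeq\|w\|_{-1}^2 .
\eq

\subsection{Functional inequalities}

For $r>0$ we use the product and commutator estimates of \cite{KP},
\[
\|fg\|_r\le C(\|f\|_\infty\|g\|_r+\|f\|_r\|g\|_\infty),\qquad
\|[\Lambda^r,f]g\|_0\le C(\|\nabla f\|_\infty\|g\|_{r-1}+\|f\|_r\|g\|_\infty).
\]
We also use Moser's estimate $\|F(\cdot,f)\|_r\le C(F,r,\|f\|_\infty)\|f\|_r$ for smooth $F$ with $F(x,0)=0$.

Fix a smooth radial $\chi$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\Z$ let $S_j=\chi(2^{-j}D)$ and $\Delta_j=S_{j+1}-S_j$. For bounded $f$ on $\R^d$ put
\[
\|f\|_\ul:=\sup_y\|f\|_{L^2(B_1(y))},\qquad[f]:=\sum_{j\ge0}2^{j(d/2+1)}\|\Delta_jf\|_\ul,\qquad N(f):=\|\nabla f\|_\infty+[f].
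\]

\begin{lemma}\label{lem:ul}
For bounded $f,g$ and smooth $F$,
\begin{gather*}
\|\nabla(1-S_0)f\|_\infty\le C[f],\qquad N(F(f))\le C(F,\|f\|_\infty)N(f),\\
\sum_{j\ge0}2^{j(d/2+1)}\|[\Delta_j,f]\nabla g\|_\ul\le CN(f)N(g).
\end{gather*}
\end{lemma}

\begin{proof}
Convolution with an $L^1$ function and multiplication by a bounded function are bounded for $\|\cdot\|_\ul$, so the usual arguments \cite[Chapter 2]{BCD} apply. The Cauchy--Schwarz inequality on unit cubes gives $\|\Delta_jf\|_\infty\le C2^{jd/2}\|\Delta_jf\|_\ul$ for $j\ge0$. This proves the first bound.

Next, $F(f)=F(S_0f)+\sum_{k\ge0}m_k\Delta_kf$ with $m_k=\int_0^1F'(S_kf+\theta\Delta_kf)\,d\theta$, and $\|\nabla^nm_k\|_\infty\le C2^{kn}$. For an integer $n>d/2+1$ this gives
\[
\|\Delta_jF(f)\|_\ul\le C2^{-jn}\|\nabla f\|_\infty+C\sum_{k\ge0}2^{-n(j-k)_+}\|\Delta_kf\|_\ul,
\]
and the second bound follows by summation.

Finally, split $f=S_{j-2}f+(1-S_{j-2})f$. The commutator with the first part involves only the blocks $\Delta_kg$ with $|k-j|\le2$, and gains a factor $2^{-j}\|\nabla f\|_\infty$. For the second part we estimate the two terms of the commutator separately. Thus
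\[
\|[\Delta_j,f]\nabla g\|_\ul\le C\|\nabla f\|_\infty\sum_{|k-j|\le2}\|\Delta_kg\|_\ul+C\|\nabla g\|_\infty\sum_{k\ge j-2}\|\Delta_kf\|_\ul .
\]
We sum in $j$, bounding the blocks $k=-1,-2$ by the Lipschitz seminorms.
\end{proof}

\subsection{Two linear estimates}

The first is the De Giorgi--Nash theorem \cite[Chapter III, Theorem 10.1]{LSU}. Let $Q_\delta=(-\delta^2,0]\times B_\delta$.

\begin{lemma}\label{lem:DGN}
Let $\sigma$ be a bounded weak solution of $\pa_t\sigma=\nabla\cdot(a\nabla\sigma+F)$ in $Q_1$, where $0<a_1\le a\le a_2$. There are $\alpha\in(0,\frac12)$ and $C$, depending only on $d,a_1,a_2$, such that
\[
\operatorname{osc}_{Q_\delta}\sigma\le C\delta^\alpha\big(\|\sigma\|_{L^\infty(Q_1)}+\|F\|_{L^{d+3}(Q_1)}\big),\qquad0<\delta\le1 .
\]
\end{lemma}

The second is the familiar heat-like behavior of damped waves at low frequency; compare \cite{Mat}.

\begin{lemma}\label{lem:ker}
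Let $J\ge0$ and let $c_*$ lie in a compact subset of $(0,\infty)$. Let $G(t,\xi)$ solve $G''+G'+c_*^2|\xi|^2G=0$ with $G(0)=0$ and $G'(0)=1$. Let $W(t)$ be the inverse Fourier transform of $\chi(2^{-J}\xi)G(t,\xi)$. Then, for $i\le1$ and $k\le3$,
\[
|\pa_t^i\nabla^kW(t,x)|\le C_J(1+t)^{-\frac{d+k}2-i}\Big(1+\frac{|x|}{\sqrt{1+t}}\Big)^{-d-3}.
\]
\end{lemma}

\begin{proof}
For $c_*|\xi|\le1/4$ we have $G=(e^{\mu_+t}-e^{\mu_-t})/(\mu_+-\mu_-)$, where $2\mu_\pm=-1\pm\sqrt{1-4c_*^2|\xi|^2}$. Here $\mu_-\le-1/2$, while $\mu_+$ is smooth and comparable to $-|\xi|^2$. On the rest of the support both roots have real part at most $-c$, so $G$ and its derivatives decay exponentially. Hence, for multi-indices $\beta$ and $\beta'$ with $|\beta'|=k$,
\[
\big|\pa_\xi^\beta\big(\xi^{\beta'}\pa_t^i\widehat W\big)\big|\le C_{J,\beta}(1+t)^{\frac{|\beta|-k}2-i}e^{-c_J(1+t)|\xi|^2}.
\]
Fourier inversion with $|\beta|\le d+3$ gives the claim.
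\end{proof}

\section{A priori estimates for the density}\label{s:den}

In Sections \ref{s:den}, \ref{s:grad} and \ref{ss:glob} we replace $U(t,x)$ by $U(t/\nu,x/\nu)$ and $b(x)$ by $b(x/\nu)$, and regard them as periodic functions on $\R^d$. The system becomes
\bq\label{res}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad\pa_tu+u\cdot\nabla u+\nabla h(\rho)+u=E,\qquad E=\nu^{-2}\nabla\Delta^{-1}(\rho-b).
\eq
In particular,
\bq\label{wave}
\pa_t^2\rho+\pa_t\rho=\nabla\cdot\big(\nabla p(\rho)+\nabla\cdot(\rho u\otimes u)-\rho E\big).
\eq
Set $\e=L/\nu$. The length over which we expect the solution to vary is
\[
R(t):=\min\big\{\nu,\sqrt{\e^{-2}+t}\,\big\}.
\]
Then $R(0)=1/\e$, and $R^2$ is nondecreasing and $1$-Lipschitz. Let $\cN(t)=N(U(t))$ if $d\ge2$, and $\cN(t)=\|\nabla U(t)\|_\infty$ if $d=1$. We have $\|\Delta_jU(0)\|_\ul\le C\nu^{d/2}\|P_{>2^j\nu}U_0\|_{L^2(\T^d)}$. Using this for $j\ge1$ and the Lipschitz bound for $j=0$, we get
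\bq\label{init}
\|\nabla U(0)\|_\infty\le\e,\qquad\cN(0)\le C\e .
\eq

Let $A\ge2$ be a large constant, to be fixed in Section \ref{ss:glob}. We assume that $\e\le A^{-2d-8}$, so that $R(t)\ge A^{2d+8}$, and that on $[0,T]$
\bq\label{boot}
\rho_1/2\le\rho\le2\rho_2,\qquad\cN(t)\le A/R(t).
\eq
\emph{Until $A$ is fixed, all constants are independent of $A$.} The gradient of the Green function of $\T^d$ is integrable, so $\|E\|_\infty\le C/\nu$. We use this only through
\bq\label{Ebd}
\|E(t)\|_\infty\le C/R(t),\qquad1/\nu\le1/R(t).
\eq
Since $R(t)\le R(t')\sqrt{1+t-t'}$ for $t'\le t$, we have for every fixed $c>0$
\bq\label{conv}
\e(1+t)e^{-ct}+\int_0^te^{-c(t-t')}\frac{1+t-t'}{R(t')}\,dt'\le\frac C{R(t)} .
\eq

\subsection{Moving frames}

Let $X_y(t)=y+(1-e^{-t})u(0,y)$. By \eqref{init}, $y\mapsto X_y(t)$ is a diffeomorphism of $\R^d$ with $2$-Lipschitz inverse. Define $v$ by $v(t,X_y(t))=\dot X_y(t)$.

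\begin{lemma}\label{lem:v}
We have $\|\nabla v(t)\|_\infty\le2\e e^{-t}$ and
\[
\|(u-v)(t)\|_\infty\le C\int_0^te^{-(t-t')}\big(\|\nabla\rho(t')\|_\infty+R(t')^{-1}\big)dt'\le\frac{CA}{R(t)} .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\dot X_y=e^{-t}u(0,y)$. Since $\pa_tv+v\cdot\nabla v+v=0$, the difference $w=u-v$ solves
\[
\pa_tw+u\cdot\nabla w+w=-w\cdot\nabla v-\nabla h(\rho)+E,\qquad w(0)=0 .
\]
Integrate along particle paths and use $\int_0^\infty\|\nabla v\|_\infty\,dt\le1$, \eqref{Ebd} and \eqref{conv}.
\end{proof}

Because $\ddot X_y+\dot X_y=0$, system \eqref{res} is preserved if we evaluate $\rho,u,E,b$ at $x+X_y(t)$ and subtract $\dot X_y$ from $u$. We call this a \emph{frame}, and keep the same letters in it. Every point of space-time lies on the axis $x=0$ of some frame.

Given $t_0\in[0,T]$, we write
\[
R=R(t_0),\qquad I=\{t\in[0,T]:|t-t_0|\le R^2/2\},\qquad\omega=1+|x|/R .
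\]
On $I$ we have $R(t)\simeq R$. By Lemma \ref{lem:v} and the continuity equation, in every frame
\bq\label{fr}
|\nabla U|\le\frac{CA}R,\qquad|u|\le\frac CR\big(A+e^{-t/2}|x|\big),\qquad|\pa_t\rho|\le\frac{CA}R\,\omega\qquad\text{on }I\times\R^d .
\eq

\subsection{The mollified modified density}

Let $f_\ell$ be the convolution of $f$ in $x$ with a standard nonnegative mollifier supported in $B_\ell$. In a given frame, set
\[
\ell=\sqrt R,\qquad\sigma=\rho_\ell+\pa_t\rho_\ell,\qquad a=p'(\rho).
\]

\begin{lemma}\label{lem:sig}
On $I\times\R^d$ we have $|\sigma-\rho|\le CAR^{-1/2}\omega$ and
\begin{align}
\pa_t\sigma&=\nabla\cdot(a\nabla\sigma+F-\rho_\ell E_\ell)\label{sig1}\\
&=\nabla\cdot(a\nabla\sigma+F)-E_\ell\cdot\nabla\sigma-\nu^{-2}\rho_\ell(\sigma-b_\ell)+f,\label{sig2}
\end{align}
where $|F|\le CA^2R^{-1}(R^{-1/2}+e^{-t/2})\,\omega^2$ and $|f|\le CAR^{-5/2}\omega$.
\end{lemma}

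\begin{proof}
By \eqref{fr},
\bq\label{sig3}
|\rho_\ell-\rho|\le CAR^{-1/2},\qquad|\sigma-\rho_\ell|\le CAR^{-1}\omega,\qquad|\nabla(\sigma-\rho_\ell)|\le CAR^{-3/2}\omega .
\eq
Mollifying \eqref{wave} gives \eqref{sig1} with
\[
F=\big((a\nabla\rho)_\ell-a\nabla\rho_\ell\big)-a\nabla(\sigma-\rho_\ell)+\big(\rho_\ell E_\ell-(\rho E)_\ell\big)+\big(\nabla\cdot(\rho u\otimes u)\big)_\ell .
\]
The first and third terms are bounded by $C\ell\|\nabla\rho\|_\infty(\|\nabla\rho\|_\infty+\|E\|_\infty)\le CA^2R^{-3/2}$. The second is bounded in \eqref{sig3}. For the last we use $|\nabla\cdot(\rho u\otimes u)|\le CAR^{-1}(|u|+|u|^2)$ and \eqref{fr}. Since $\nabla\cdot E_\ell=\nu^{-2}(\rho_\ell-b_\ell)$, equation \eqref{sig2} holds with
\[
f=E_\ell\cdot\nabla(\sigma-\rho_\ell)+\nu^{-2}\rho_\ell(\sigma-\rho_\ell),
\]
which is estimated by \eqref{Ebd} and \eqref{sig3}.
\end{proof}

\subsection{Pointwise bounds and oscillation}

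\begin{proposition}\label{prop:max}
Let $\gamma=1/(2d+4)$. Under \eqref{boot}, $\rho_1-C\e^\gamma\le\rho\le\rho_2+C\e^\gamma$ on $[0,T]\times\R^d$.
\end{proposition}

\begin{proof}
Let $m(t)=\|(\rho(t)-\rho_2)_+\|_\infty$. Fix $t_0$ and a frame. For $t\in I$ with $t\ge t_0$, put
\[
M(t)=\rho_2+m(t_0)\exp\Big(-\frac{\rho_1(t-t_0)}{2\nu^2}\Big),\qquad z=(\sigma-M)_+,\qquad Y=\int_{\R^d}\psi z^2\,dx,
\]
where $\psi=R^{-d}e^{-|x|/R}$. Where $z>0$ we have $\nu^{-2}\rho_\ell(\sigma-b_\ell)+M'\ge0$, since $\rho_\ell\ge\rho_1/2$ and $b_\ell\le\rho_2$. Test \eqref{sig2} with $\psi z$. We use $|\nabla\psi|\le\psi/R$ and $|E_\ell|\le C/R$, and absorb the terms containing $\nabla z$ into $\int\psi a|\nabla z|^2$. The result is
\[
Y'\le\frac C{R^2}Y+C\int\psi(|F|^2+R^2f^2)\,dx\le\frac C{R^2}Y+\frac{CA^4}{R^2}\Big(\frac1R+e^{-t}\Big).
\]
Also $Y(t_0)\le\int\psi|\sigma-\rho|^2\le CA^2/R$. As $t-t_0\le R^2/2$, we get $Y\le CA^4/R$, and hence
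\[
\int\psi(\rho-M)_+^2\,dx\le CA^4/R .
\]
Let $\delta=(\rho(t,0)-M(t))_+\le\rho_2$. By \eqref{fr}, $\rho-M\ge\delta/2$ on a ball of radius $c\delta R/A\le R$ about the origin. Therefore $\delta^{d+2}\le CA^{d+4}/R\le CR^{-1/2}$. Since the frame is arbitrary,
\bq\label{rec}
m(t)\le m(t_0)\exp\Big(-\frac{\rho_1(t-t_0)}{2\nu^2}\Big)+CR(t_0)^{-\gamma},\qquad t\in I,\ t\ge t_0 .
\eq

We iterate along $t_{n+1}=t_n+R(t_n)^2/2$, starting at time $0$, where $m=0$. Then $R(t_{n+1})^2=\min\{\nu^2,\frac32R(t_n)^2\}$. The errors from the steps with $R(t_n)<\nu$ form a geometric series with sum at most $C\e^\gamma$. Each later step gives $m(t_{n+1})\le e^{-\rho_1/4}m(t_n)+C\nu^{-\gamma}$. Thus $m\le C\e^\gamma+C\nu^{-\gamma}\le C\e^\gamma$.

The lower bound is proved in the same way. One takes $m=\|(\rho_1-\rho)_+\|_\infty$, $M=\rho_1-m(t_0)e^{-\rho_1(t-t_0)/(2\nu^2)}$ and $z=(M-\sigma)_+$, and uses $b_\ell\ge\rho_1$.
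\end{proof}

From now on, $\alpha$ is the exponent of Lemma \ref{lem:DGN} for the range of $p'$ on $[\rho_1/2,2\rho_2]$.

\begin{proposition}\label{prop:osc}
Let $\Phi(z)=\min\{Az,z^\alpha\}$. Under \eqref{boot}, in every frame,
\[
|\rho(t,x)-\rho(t_0,0)|\le C\Phi(z),\qquad z:=\frac{1+|x|+\sqrt{t_0-t}}R,\qquad t\in I,\ t\le t_0 .
\]
\end{proposition}

\begin{proof}
Mollify at the scale $l=1+\sqrt{t_0-t}$. The continuity equation and \eqref{fr} give
\[
|\pa_t\rho_l(t',0)|\le\frac Cl\sup_{B_l}|u(t')|\le\frac CR\Big(\frac Al+e^{-t'/2}\Big).
\]
The integral over $[t,t_0]$ is at most $CAl/R$, and so is $|\rho_l-\rho|$. Together with the Lipschitz bound in $x$, this proves the bound $CAz$.

The bound $Cz^\alpha$ is trivial if $z\ge1/2$. If $z^\alpha\le1/A$, it follows from the first bound, because then $Az\le Az^{2\alpha}\le z^\alpha$.

In the remaining case we use \eqref{sig1} on $(t_0-R^2/4,t_0]\times B_{R/2}$. If this cylinder contains negative times, then $R\le2/\e$, and $|\nabla\sigma(0)|\le C/R$ on $B_{R/2}$ by \eqref{init} and \eqref{sig3}. We then extend $\sigma$ and $a$ to $t<0$ by their values at $t=0$, and replace $F-\rho_\ell E_\ell$ there by $-a\nabla\sigma(0)$. The extension is still a weak solution. Rescaling the cylinder to $Q_1$ multiplies the flux by $R/2$, and its $L^{d+3}(Q_1)$ norm is then at most
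\[
C\big(1+A^2R^{-1/2}+A^2R^{-2/(d+3)}\big)\le C .
\]
Lemmas \ref{lem:DGN} and \ref{lem:sig} give $|\rho(t,x)-\rho(t_0,0)|\le Cz^\alpha+CAR^{-1/2}$. Finally, $AR^{-1/2}\le1/A\le z^\alpha$.
\end{proof}

\section{A priori estimates for the gradient}\label{s:grad}

\subsection{Low frequencies}

Set $\theta=(1-2\alpha)/(1-\alpha)\in(0,1)$.

\begin{proposition}\label{prop:low}
Under \eqref{boot}, for every $J\ge0$ and $t\in[0,T]$,
\[
\|\nabla S_J\rho(t)\|_\infty+\|(\pa_t+v\cdot\nabla)S_J\rho(t)\|_\infty\le C_JA^\theta/R(t).
\]
\end{proposition}

\begin{proof}
It suffices to bound $\pa S_J\rho(t_0,0)$ in an arbitrary frame, where $\pa$ is a first derivative in $t$ or $x$. Put $\rho_*=\rho(t_0,0)$, $c_*^2=p'(\rho_*)$ and $t_1=\max\{0,t_0-R^2/2\}$. Let
\[
Q=p(\rho)-p(\rho_*)-c_*^2(\rho-\rho_*).
\]
By \eqref{wave} and Duhamel's formula, with $W$ from Lemma \ref{lem:ker},
\begin{align*}
S_J\rho(t)&=(\pa_t+1)W(t-t_1)*\rho(t_1)+W(t-t_1)*\pa_t\rho(t_1)\\
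&\quad+\int_{t_1}^tW(t-t')*\big(\Delta Q+\nabla^2:(\rho u\otimes u)-\nabla\cdot(\rho E)\big)(t')\,dt' .
\end{align*}
We apply $\pa$ and evaluate at $(t_0,0)$. Note that $W(0)=0$, that $(\pa_t^2+\pa_t)W=c_*^2\Delta W$, and that $\pa W$ obeys the bounds stated for $\nabla W$. Write $\tau=t_0-t'$.

\emph{Data terms.} If $t_1=0$, then $\e\le C/R$. Moreover $|\nabla\rho(0)|\le\e$ and $|\pa_t\rho(0,x)|\le C\e(1+|x|)$. Placing one space derivative on $\rho(0)$ in the first term, we bound both terms by $C_J\e\le C_J/R$. If $t_1>0$, then $t_0-t_1=R^2/2$ and $|\rho|+|\pa_t\rho|\le C\omega$, so the decay of the kernel gives $C_J/R$.

\emph{Pressure.} By Proposition \ref{prop:osc}, $|Q|\le C\Phi(z)^2$. Since $\Phi(kz)\le k\Phi(z)$ for $k\ge1$, the contribution is at most
\[
C_J\int_0^\infty(1+\tau)^{-3/2}\,\Phi\Big(\frac{\sqrt{1+\tau}}R\Big)^2d\tau\le\frac{C_J}R\int_0^\infty\min\{A^2,z^{2\alpha-2}\}\,dz\le\frac{C_JA^\theta}R .
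\]
The last integral is computed by splitting it at $z=A^{-1/(1-\alpha)}$.

\emph{Convection.} By \eqref{fr}, the contribution is at most
\[
\frac{C_J}{R^2}\int_{t_1}^{t_0}(1+\tau)^{-3/2}\big(A^2+e^{-t'}(1+\tau)\big)dt'\le\frac{C_JA^2}{R^2}\le\frac{C_J}R .
\]

\emph{Electric field.} We have $|\nabla\cdot(\rho E)|\le CA/R^2$ and $|\rho E|\le C/R$. Placing the divergence on either factor, we obtain the bound
\[
C_J\int_0^{R^2}\min\Big\{\frac A{R^2\sqrt\tau},\frac1{R\tau}\Big\}d\tau\le\frac{C_J(1+\log A)}R\le\frac{C_JA^\theta}R .\qedhere
\]
\end{proof}

\subsection{High frequencies}

\begin{proposition}\label{prop:high}
Let $d\ge2$ and let $A$ be large. Under \eqref{boot}, $[U(t)]\le C/R(t)$ on $[0,T]$.
\end{proposition}

\begin{proof}
For $j\ge0$ let $U_j=(\rho_j,u_j)=\Delta_jU$, and let $D_t=\pa_t+u\cdot\nabla$. Then
\begin{align*}
D_t\rho_j+\rho\nabla\cdot u_j&=f_j:=-[\Delta_j,u]\cdot\nabla\rho-[\Delta_j,\rho]\nabla\cdot u,\\
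D_tu_j+h'(\rho)\nabla\rho_j+u_j&=g_j:=\Delta_jE-[\Delta_j,u]\cdot\nabla u-[\Delta_j,h'(\rho)]\nabla\rho .
\end{align*}
Since $[E]\le C\nu^{-2}([\rho]+[b])\le C\nu^{-2}$, Lemma \ref{lem:ul} gives
\bq\label{src}
\sum_{j\ge0}2^{j(d/2+1)}\|(f_j,g_j)\|_\ul\le CA^2/R(t)^2\le C/R(t).
\eq

Let $Z(t)$ be a particle path and $0<\kappa\le1$. Put $\psi=(1+\kappa^2|x-Z(t)|^2)^{-(d+1)/2}$, and let $\|\cdot\|_\psi$ be the norm of $L^2(\psi\,dx)$. Then $|\nabla\psi|\le C\kappa\psi$ and $|D_t\psi|\le C\cN\psi$. Since $\psi(x+y)\le C(1+|y|)^{d+1}\psi(x)$, Bernstein's inequalities $\|\nabla\rho_j\|_\psi\simeq2^j\|\rho_j\|_\psi$ and $\|\nabla u_j\|_\psi\simeq2^j\|u_j\|_\psi$ hold uniformly in $\kappa$.

In $D_t(h'(\rho)\rho_j^2+\rho|u_j|^2)$ the principal terms combine to $-2p'(\rho)\nabla\cdot(\rho_ju_j)$. Integrating by parts, we find
\[
\frac d{dt}\int\psi\big(h'(\rho)\rho_j^2+\rho|u_j|^2\big)\le-c\|u_j\|_\psi^2+C(\kappa+\cN)\|U_j\|_\psi^2+C\|U_j\|_\psi\|(f_j,g_j)\|_\psi .
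\]
Next,
\[
D_t(u_j\cdot\nabla\rho_j)=-h'(\rho)|\nabla\rho_j|^2+(g_j-u_j)\cdot\nabla\rho_j+u_j\cdot\nabla(f_j-\rho\nabla\cdot u_j)+O(\cN|u_j||\nabla\rho_j|).
\]
Integrating the third term by parts gives
\[
4^{-j}\frac d{dt}\int\psi\,u_j\cdot\nabla\rho_j\le-c\|\rho_j\|_\psi^2+C\|u_j\|_\psi^2+C\|U_j\|_\psi\|(f_j,g_j)\|_\psi .
\]
Add a small multiple of this inequality to the previous one. Then fix $\kappa$ small, and recall that $\cN\le A^{-2d-7}$. We obtain a functional $H_j\simeq\|U_j\|_\psi^2$ with $H_j'+cH_j\le CH_j^{1/2}\|(f_j,g_j)\|_\psi$. The supremum of $\|\cdot\|_\psi$ over all particle paths is equivalent to $\|\cdot\|_\ul$. Hence
\[
\|U_j(t)\|_\ul\le Ce^{-ct}\|U_j(0)\|_\ul+C\int_0^te^{-c(t-t')}\|(f_j,g_j)(t')\|_\ul\,dt' .
\]
Sum over $j$ with the weights $2^{j(d/2+1)}$, and use \eqref{init}, \eqref{src} and \eqref{conv}.
\end{proof}

In one dimension, characteristics take the place of the energy estimate.

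\begin{proposition}\label{prop:1d}
Let $d=1$. Under \eqref{boot}, $\cN(t)\le(C2^{-J}A+C_JA^\theta)/R(t)$ for all $J\ge0$, with $C$ independent of $J$.
\end{proposition}

\begin{proof}
Let $c_\rho=\sqrt{p'(\rho)}$, $D_\pm=\pa_t+(u\pm c_\rho)\pa_x$ and $w_\pm=\pa_xu\pm c_\rho\pa_x\log\rho$. The Riemann invariants $z_\pm$ satisfy $\pa_xz_\pm=w_\pm$ and $D_\pm z_\pm=E-u$. Differentiating the integrated form of this equation, which is legitimate for $C^1$ solutions, gives
\[
D_\pm w_\pm+\tfrac12(w_++w_-)=\pa_xE-w_\pm\pa_x(u\pm c_\rho)=O\big(A^2R(t)^{-2}\big).
\]
The continuity equation says that $w_\mp=-D_\pm\log\rho$. Let $l(t)$ be the value of $\log\rho$ along a characteristic of $D_\pm$. We solve the equation for $w_\pm$ and integrate by parts in time. By \eqref{conv},
\[
|w_\pm(t)|\le\frac C{R(t)}+e^{-t/2}|l(t)-l(0)|+\int_0^te^{-(t-t')/2}|l(t)-l(t')|\,dt' .
\]
We have $\|\rho-S_J\rho\|_\infty\le C2^{-J}\cN$. Since $u-v$ is bounded, Proposition \ref{prop:low} controls $D_\pm S_J\rho$. Therefore
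\[
|l(t)-l(t')|\le\big(C2^{-J}A+C_JA^\theta(t-t')\big)/R(t'),
\]
and \eqref{conv} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:1}

\subsection{Global existence}\label{ss:glob}

Assume \eqref{boot} on $[0,T]$. If $d\ge2$, Lemma \ref{lem:ul} and Propositions \ref{prop:low} and \ref{prop:high} give $\|\nabla\rho(t)\|_\infty\le CA^\theta/R(t)$. Inserting this in Lemma \ref{lem:v}, we get
\[
\|\nabla u(t)\|_\infty\le C\big(\|\nabla v\|_\infty+\|u-v\|_\infty+[u]\big)\le CA^\theta/R(t).
\]
Since $\theta<1$, we can fix $A$ so large that $\cN(t)\le A/(2R(t))$. If $d=1$, the same conclusion follows from Proposition \ref{prop:1d} by choosing first $J$ and then $A$. As $\e\le A^{-2d-8}$, Proposition \ref{prop:max} gives $3\rho_1/4\le\rho\le3\rho_2/2$ for large $A$.

These improved bounds also hold at $t=0$, by \eqref{init}. Take $C_0=A^{2d+8}$. By continuity, \eqref{boot} holds on the whole interval of existence. In the original variables, which we use from now on, this is \eqref{lip}. Lemma \ref{lem:v} also gives
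\bq\label{usup}
\|u(t)\|_\infty\le e^{-\nu t}\|u_0\|_\infty+C\e .
\eq
By Theorem \ref{lwp}, the solution is global and keeps any $H^s$ regularity of its data.

\begin{proof}[Proof of Remark \ref{rem:Rd}]
The local theory holds on $\R^d$ with $\nabla\phi\in L^2$ as an additional unknown, governed by $\pa_t\nabla\phi=\nabla\Delta^{-1}\nabla\cdot(\rho u)$. The energy identity gives $\|\nabla\phi(t)\|_{L^2}\le CE_0$. Let $\Theta=1+E_0^{2/(d+2)}$. Splitting at frequency $1/\Theta$, we obtain under \eqref{boot}
\[
\|\nabla\phi\|_\infty\le C\Theta^{-d/2}E_0+C\Theta\|\rho-1\|_\infty\le C\Theta .
\]
So \eqref{Ebd} holds if we take $\e=(L+\Theta)/\nu$ and $R(t)=\min\{\nu/\Theta,\sqrt{\e^{-2}+t}\}$. The only other change is in the iteration of \eqref{rec}, whose late steps now contract by $e^{-\rho_1/(4\Theta^2)}$. It gives $m\le C\e^\gamma+C\Theta^2(\Theta/\nu)^\gamma$. The last term is small when $\nu$ is a large multiple of $\Theta^{4d+9}$, and $\Theta^{4d+9}\le C(1+E_0^9)$.
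\end{proof}

\subsection{Large-time behavior}

Put $n=\rho-\rho_\infty$, $q=h(\rho)-h(\rho_\infty)$, $\varphi=(-\Delta)^{-1}n$ and $\Pi=\nabla\cdot(\rho u\otimes u)$. Then
\begin{gather}
D_tq+p'(\rho)\nabla\cdot u=-u\cdot\nabla h(\rho_\infty),\qquad D_tu+\nabla q+\nu u=-\nabla\varphi,\label{pert}\\
\pa_t^2n+\nu\pa_tn=\nabla\cdot(\cA(\rho)+\Pi),\qquad\cA(\rho)=\rho\nabla(q+\varphi).\label{pertw}
\end{gather}

\medskip\noindent{\bf Step 1. Decay in $L^2$.}
The relative energy
\[
\cE=\int_{\T^d}\Big(\frac12\rho|u|^2+\int_{\rho_\infty}^\rho\big(h(z)-h(\rho_\infty)\big)dz+\frac12|\nabla\varphi|^2\Big)dx
\]
is equivalent to $\|(n,u)\|_0^2$ and satisfies $\cE'=-\nu\int\rho|u|^2$. As in \cite{CJ}, we add a cross term. Since $\|\nabla u\|_\infty\le C\nu$ and $\|\nabla\pa_t\varphi\|_0\le C\|u\|_0$,
\[
\frac d{dt}\int u\cdot\nabla\varphi\le-\int qn-\|\nabla\varphi\|_0^2+C\nu\|u\|_0\|\nabla\varphi\|_0+C\|u\|_0^2\le-c\|n\|_0^2+C\nu^2\|u\|_0^2 .
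\]
For small $\delta>0$, the functional $\cE+\delta\nu^{-1}\int u\cdot\nabla\varphi$ is equivalent to $\cE$, and its derivative is at most $-c\cE/\nu$. This proves \eqref{L2} and completes part (i).

\medskip\noindent{\bf Step 2. Two Sobolev inequalities.}
From here to the end of Section \ref{s:2}, $C$ and $c$ may depend on $s$, and $K$ may also depend on $\|U_0\|_s$. Note that $L\le K$. The energy computations are justified by mollification in the usual way. Let
\[
\cE_s=\int\Big(\frac{|\Lambda^sq|^2}{p'(\rho)}+|\Lambda^su|^2\Big)dx\simeq\|(n,u)\|_s^2 .
\]
Apply $\Lambda^s$ to \eqref{pert}. The principal terms cancel, and the commutator estimate and \eqref{lip} give
\[
\cE_s'+2\nu\|u\|_s^2\le C\|\nabla u\|_\infty\cE_s+CL\|u\|_s\|n\|_s .
\]
Since $\|\nabla u\|_\infty\le C\min\{\e\nu,\|u\|_s\}$, we deduce for small $\e$ that
\bq\label{top}
\cE_s'+\nu\|u\|_s^2\le C\min\Big\{\e\nu,\frac{L^2+\cE_s}\nu\Big\}\|n\|_s^2 .
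\eq

To recover dissipation for $n$, write
\[
\cA(\rho)=p'(\rho)\nabla n+\big(p'(\rho)-p'(\rho_\infty)\big)\nabla\rho_\infty+n\nabla\phi_\infty+\rho\nabla\varphi .
\]
The last three terms are bounded in $H^{s-1}$ by $C\|n\|_{s-1}$. Also $\|[\Lambda^{s-1},p'(\rho)]\nabla n\|_0\le CL\|n\|_{s-1}+C\|\nabla n\|_\infty$. As $s>d/2+1$, interpolation yields
\[
\langle\cA(\rho),\nabla n\rangle_{s-1}\ge c\|n\|_s^2-K\|n\|_{-1}^2 .
\]
Fix a small $\delta_0>0$. If $\e$ is small, \eqref{usup} gives a time $t_*\le K/\nu$ after which $\|u\|_\infty\le\delta_0$. By \eqref{top}, $\cE_s\le K$ on $[0,t_*]$. For $t\ge t_*$ we have $\|\pa_tn\|_{s-1}+\|\Pi\|_{s-1}\le C(\|u\|_s+\delta_0\|n\|_s)$. By \eqref{pertw}, the functional $\cF=\frac\nu2\|n\|_{s-1}^2+\langle n,\pa_tn\rangle_{s-1}$ then satisfies
\[
\cF'=\|\pa_tn\|_{s-1}^2-\langle\cA(\rho)+\Pi,\nabla n\rangle_{s-1}\le-c\|n\|_s^2+C\|u\|_s^2+K\|n\|_{-1}^2 .
\]
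Let $\cG=\cF+C_1\nu^{-1}\cE_s$ with $C_1$ large. Then $0\le\cG\le\nu\|n\|_{s-1}^2+C\nu^{-1}\cE_s$ for $t\ge t_*$. Using the first bound in \eqref{top} and interpolating once more, we obtain for small $\e$
\bq\label{G}
\cG'+\frac{3\lambda_1}\nu\cG+c\,\cE_s\le K\|n\|_{-1}^2,\qquad t\ge t_* .
\eq

\medskip\noindent{\bf Step 3. From $H^{-1}$ to $H^s$ without loss of rate.}
Suppose that $\|n(t)\|_{-1}\le Ke^{-\lambda t/\nu}$ for some $\lambda\in(0,\lambda_1]$. By Step 1, this is true for a small $\lambda$. Then \eqref{G} gives $\cG\le K\nu e^{-2\lambda t/\nu}$ for $t\ge t_*$. Integrating \eqref{G}, we find
\bq\label{int}
\frac1\nu\int_t^\infty\cE_s\,dt'\le Ke^{-2\lambda t/\nu},\qquad t\ge0 .
\eq
The second bound in \eqref{top} shows that $\frac d{dt}\log(1+\cE_s)\le K\cE_s/\nu$. Hence $\cE_s\le K$, and so $\cE_s'+\nu\|u\|_s^2\le K\cE_s/\nu$. In particular, $\cE_s(t)\le K\nu^{-1}\int_{t-\nu}^t\cE_s$ for $t\ge\nu$. Combining these facts with \eqref{int} gives
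\bq\label{rate}
\cE_s(t)+\nu\int_t^\infty\|u\|_s^2\,dt'\le Ke^{-2\lambda t/\nu},\qquad t\ge0 .
\eq

\medskip\noindent{\bf Step 4. Reaching the spectral gap.}
Equation \eqref{pertw} reads $\pa_t^2n+\nu\pa_tn+\cL n=\nabla\cdot F$, where
\[
F=n\nabla(q+\varphi)+\rho_\infty\nabla\big(q-h'(\rho_\infty)n\big)+\Pi,\qquad\|F\|_0\le K\cE_s .
\]
The fundamental solution of the $k$th mode is $G_k(t)=e^{-\nu t/2}\sinh(\omega_kt)/\omega_k$, with $\omega_k^2=\nu^2/4-\lambda_k$. We may assume $\nu^2\ge8\lambda_1$, so that $\nu/\sqrt8\le\omega_1\le\nu/2-\lambda_1/\nu$. Whether $\omega_k$ is real or imaginary, $|G_k|\le G_1$ and $|\cosh\omega_kt|\le\cosh\omega_1t$. Therefore
\[
\nu|G_k(t)|+|G_k'(t)+\nu G_k(t)|\le4e^{-\lambda_1t/\nu}.
\]
By Duhamel's formula, \eqref{dual} and \eqref{rate},
\[
\|n(t)\|_{-1}\le Ke^{-\lambda_1t/\nu}+\frac K\nu\int_0^te^{-\lambda_1(t-t')/\nu}e^{-2\lambda t'/\nu}\,dt'\le Ke^{-\min\{3\lambda/2,\,\lambda_1\}t/\nu}.
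\]
After finitely many repetitions of Steps 3 and 4 we reach $\lambda=\lambda_1$. Then \eqref{rate} is \eqref{Hs}. \qed

\section{Proof of Theorem \ref{thm2}}\label{s:2}

Let $\Pi_\nu(\tau)=\Pi(\nu\tau)$ and $\|f\|_{X^r}^2=\int_0^\infty e^{\lambda_1\tau}\|f\|_r^2\,d\tau$. In the slow time,
\bq\label{slow}
\pa_\tau\rho_\nu+\nabla\cdot J_\nu=0,\qquad\nu^{-2}\pa_\tau J_\nu+J_\nu=-\cA(\rho_\nu)-\Pi_\nu .
\eq
By \eqref{Hs},
\bq\label{slowbd}
\|\rho_\nu-\rho_\infty\|_s+\nu^{-1}\|J_\nu\|_s\le Ke^{-\lambda_1\tau},\qquad\|J_\nu\|_{X^s}+\nu\|\Pi_\nu\|_{X^{s-1}}\le K .
\eq
Condition \eqref{thr} persists as $\nu$ increases. Along a sequence $\nu\to\infty$, the Arzel\`a--Ascoli theorem gives $\rho_\nu\to\bar\rho$ in $H^r$ for every $r<s$, locally uniformly in time. Also $J_\nu\rightharpoonup\bar J$ in $X^s$. The limit solves \eqref{DD} and satisfies
\[
\bar\rho\ge\rho_1/2,\qquad\|\bar\rho-\rho_\infty\|_s\le Ke^{-\lambda_1\tau},\qquad\|\bar J\|_{X^s}\le K .
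\]

\subsection{Density error}

Fix $\nu$ and put $w=\rho_\nu-\bar\rho$ and $a=\int_0^1p'(\bar\rho+zw)\,dz$. Then
\[
B:=\cA(\rho_\nu)-\cA(\bar\rho)=\nabla(aw)+w\nabla(-\Delta)^{-1}(\rho_\nu-b)+\bar\rho\,\nabla(-\Delta)^{-1}w .
\]
Here $a\ge c$, $\|a\|_s\le K$, and $H^{s-1}$ is an algebra. The commutator estimate and interpolation give
\bq\label{B}
\|B\|_{s-1}\le K\|w\|_s,\qquad\langle B,\nabla w\rangle_{s-1}\ge c\|w\|_s^2-K\|w\|_0^2 .
\eq
The same inequality, applied to two solutions of \eqref{DD}, proves uniqueness by Gr\"onwall's lemma.

If the coefficients of $B$ are evaluated at $\rho_\infty$, then $B$ becomes $\rho_\infty\nabla\cK w$. Hence
\[
\langle B,\nabla\cK w\rangle_0\ge\lambda_1(w,w)_*-Ke^{-\lambda_1\tau}\|w\|_1^2 .
\]
Let $\cM=\Lambda^{2s-2}+K_1\cK$ with $K_1$ large, and let $Y=\frac12\langle w,\cM w\rangle_0$. Thus $\frac12\|w\|_{s-1}^2\le Y\le K\|w\|_{s-1}^2$. The two lower bounds and interpolation yield
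\[
\langle B,\nabla\cM w\rangle_0\ge\lambda_1Y+c\|w\|_s^2-Ke^{-\lambda_1\tau}Y .
\]
By \eqref{slow}, $\pa_\tau w+\nu^{-2}\pa_\tau^2\rho_\nu=\nabla\cdot(B+\Pi_\nu)$. With $Z=\nu^{-2}\langle\pa_\tau\rho_\nu,\cM w\rangle_0$, this gives
\[
(Y+Z)'+\langle B,\nabla\cM w\rangle_0=\nu^{-2}\langle\pa_\tau\rho_\nu,\cM\pa_\tau w\rangle_0-\langle\Pi_\nu,\nabla\cM w\rangle_0 .
\]
Since $|Z|\le K\nu^{-2}\|J_\nu\|_s\|w\|_{s-1}$, Young's inequality leads to
\[
\big(e^{\lambda_1\tau}(Y+Z)\big)'+ce^{\lambda_1\tau}\|w\|_s^2\le KY+Ke^{\lambda_1\tau}\big(\nu^{-2}\|(J_\nu,\bar J)\|_s^2+\|\Pi_\nu\|_{s-1}^2\big).
\]
Moreover $Y(0)=Z(0)=0$, and $|Z|\le\frac12Y+K\nu^{-2}e^{-2\lambda_1\tau}$ by \eqref{slowbd}. Integrating, we find
\[
e^{\lambda_1\tau}Y(\tau)+\int_0^\tau e^{\lambda_1\tau'}\|w\|_s^2\,d\tau'\le\frac K{\nu^2}+K\int_0^\tau Y\,d\tau' .
\]
Gr\"onwall's lemma for $e^{\lambda_1\tau}Y$, with the integrable coefficient $Ke^{-\lambda_1\tau}$, proves both density estimates.

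\subsection{Initial layer and flux error}

Let $Hf(\tau)=\nu^2\int_0^\tau e^{-\nu^2(\tau-\tau')}f(\tau')\,d\tau'$. This operator is bounded on each $X^r$, uniformly for $\nu^2\ge8\lambda_1$. By \eqref{slow},
\[
J_\nu-\nu e^{-\nu^2\tau}\rho_0u_0-\bar J=-H(B+\Pi_\nu)+(H\bar J-\bar J).
\]
The first term has $X^{s-1}$ norm at most $K/\nu$, by \eqref{slowbd}, \eqref{B} and the density estimate. So does the part of the second term with frequencies above $\nu$, because $\|\bar J\|_{X^s}\le K$. For frequencies below $\nu$ we use
\[
H\bar J-\bar J=e^{-\nu^2\tau}\cA(\rho_0)-\nu^{-2}H\pa_\tau\bar J .
\]
Here $\|e^{-\nu^2\tau}\cA(\rho_0)\|_{X^{s-1}}\le K/\nu$ and $\|\pa_\tau\bar J\|_{X^{s-2}}\le K\|\pa_\tau\bar\rho\|_{X^{s-1}}\le K$. On these frequencies, passing from $X^{s-2}$ to $X^{s-1}$ costs a factor $C\nu$. The total is again at most $K/\nu$. \qed

\section{Proof of Theorem \ref{thm3}}\label{s:3}

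Both examples have $\rho_0=b=1$ and a smooth radial velocity supported in a small ball. For such data the electric force is local. Indeed, solve on $\R^d$ the first two equations of \eqref{EP} with $-\nabla\phi$ replaced by $E$, where
\[
\pa_tE=-\rho u,\qquad E(0)=0 .
\]
This is a symmetrizable hyperbolic system. Its solution is radial, and disturbances enter the rest state $(\rho,u,E)=(1,0,0)$ with speed at most $\sqrt{p'(1)}$, by the usual local energy estimate \cite{Sid,STW}. Moreover $\nabla\cdot E=\rho-1$, and $E$ is the gradient of a compactly supported radial function. As long as the support stays in $B_{1/2}$, the periodic extension is therefore the solution of \eqref{EP}. It suffices to show that the radial solution cannot remain smooth during that time.

\subsection{Optimality of the linear threshold}

Let $V(x)=f(|x|)x$, where $0\le f\in C_c^\infty(0,1)$ and $f\not\equiv0$. By scaling, $L\le CM\lambda$, so Theorem \ref{thm1} gives the existence claim.

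Suppose that the solution is smooth up to $T=1/(\lambda\sqrt{p'(1)})$. Until then it is at rest outside $B=B_{2/\lambda}$, and $\int_B\rho=|B|$. The function $F=\int\rho u\cdot x\,dx$ satisfies
\[
F'+\nu F=\int_B\rho|u|^2+d\int_B\big(p(\rho)-p(1)\big)+\int_B\rho E\cdot x .
\]
The pressure term is nonnegative by Jensen's inequality. Gauss's law and $\rho\ge0$ give $E\cdot x\ge-|x|^2/d$. With $I=4\lambda^{-2}|B|$ we have $\int_B\rho|x|^2\le I$ and $F^2\le I\int\rho|u|^2$. So $y=F/I$ satisfies
\[
y'\ge y^2-\nu y-1,\qquad y(0)=c_VM\lambda,
\]
where $c_V>0$ depends only on $V$. If $y(0)\ge\max\{4\nu,2\}$, then $y'\ge y^2/2$, and $y$ blows up by time $2/(c_VM\lambda)$. This is less than $T$ for large $M$, which proves (i).

\subsection{Blow-up for data small in \texorpdfstring{$C^1$}{C1}}

It is enough to treat $d=2$, since such a solution extends trivially to higher dimensions. Let $\kappa$ be a small absolute constant and $T=\kappa^{-3}$. Choose $r_0>0$ with $r_0(1+\nu)T\le\kappa$. Let $\eta>0$ be small in terms of $\kappa$, and put $g_0=e^{-\kappa/\eta}$. Take $f\in C_c^\infty(0,1)$ with
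\[
|f'|\le1,\qquad f'\ge0\ \text{ on }[0,\kappa],\qquad f'=1\ \text{ on }[g_0^2,\kappa],
\]
and set $u_0(x)=-\eta f(|x|/r_0-1)\,x/|x|$. Then $\|u_0\|_{C^1}\le C\eta/r_0\le\delta$ for small $\eta$.

We measure length and time in units of $r_0$, and suppose that the solution is smooth on $[0,T]$. Its support stays in the period cell, and it is at rest for $r=|x|\le1-t$. Let $u$ and $E$ now denote the radial components of the velocity and the rescaled field. Put
\[
a=\log\rho,\qquad\zeta_\pm=a\pm u,\qquad D_\pm=\pa_t+(u\pm1)\pa_r,\qquad\tilde\nu=r_0\nu,\qquad F=E-\tilde\nu u .
\]
Then
\bq\label{rad}
D_\pm\zeta_\pm=-\frac ur\pm F,\qquad\pa_tE=-r_0^2\rho u,\qquad\pa_rE+\frac Er=r_0^2(\rho-1).
\eq
For $P_\pm=\sqrt r\,\pa_t\zeta_\pm$, direct computation gives
\begin{gather}
(u\pm1)\pa_r\zeta_\pm=-\frac ur\pm F-\frac{P_\pm}{\sqrt r},\qquad(1-u)D_+u=-\Big(\frac1r+F\Big)u-\frac{P_-}{\sqrt r},\label{rad2}\\
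D_\pm P_\pm=\pm\frac{P_\mp}{2r}+\frac u{2r}P_\pm-\frac{P_+-P_-}2(\pa_r\zeta_\pm\pm\tilde\nu)\mp r_0^2\sqrt r\,\rho u .\label{rad3}
\end{gather}
Initially, $P_\pm(0,1+x)=\eta f'(x)+O(\kappa\eta)$ for $0\le x\le\kappa$.

For $0<g\le1$, let $\Gamma_g$ be the outgoing characteristic (the integral curve of $D_+$) that starts on the front $r=1-t$ at radius $g$. Let $\Sigma$ be the incoming characteristic from $(t,r)=(0,1+\kappa)$. Let $\Omega$ be the closed region bounded by $t=0$, the front, $\Gamma_{g_0}$ and $\Sigma$. The curve $\Gamma_1$ cuts from $\Omega$ a triangle $\Omega_0$ adjacent to $t=0$. On the remaining part $\Omega_1$, let $g(t,r)\in[g_0,1]$ be the label of the curve $\Gamma_g$ through $(t,r)$. Set $g=1$ on $\Omega_0$, and let $\ell=\log(r/g)$. In Steps 1 and 2 all constants are absolute.

\medskip\noindent{\bf Step 1. Bounds in $\Omega$.}
We claim that in $\Omega$
\bq\label{b2}
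|a|+|u|+|E|\le\kappa\sqrt r,\qquad-\tfrac1{10}\eta\le P_-\le\tfrac{11}{10}\eta,\qquad|P_+|\le\eta(\ell+2).
\eq
These inequalities are strict at $t=0$. We assume them up to some time and show that they remain strict.

Under \eqref{b2}, the triangle $\Omega_0$ has size $O(\kappa)$, and $g_0\le r\le2$ in $\Omega$. The choice of $g_0$ gives $|P_\pm|\le2\kappa$. By \eqref{rad2}, $|\pa_r\zeta_\pm|\le C\kappa/\sqrt r$. Since $1/r+F>0$, the second equation in \eqref{rad2} gives $|u|\le C\eta$ in $\Omega_0$ and $|u|\le C\eta(\sqrt r-\sqrt g)$ in $\Omega_1$. Integrating the equations for $\pa_tE$ and $D_+\zeta_+$ in \eqref{rad}, we obtain
\bq\label{amp}
|a|+|u|+|E|\le C\eta\sqrt r .
\eq
This improves the first bound in \eqref{b2}. Equation \eqref{rad3} now takes the form
\bq\label{P}
D_\pm P_\pm=\pm\frac{P_\mp}{2r}+O\Big(\frac{\kappa\eta(1+\ell)}{\sqrt r}\Big).
\eq

In $\Omega_0$, this gives $|P_+|\le(1+C\kappa)\eta$. In $\Omega_1$ we integrate along $\Gamma_g$ from the front, where $P_+=0$. Along this curve, $\int dt/r=(1+O(\kappa))\ell$ and $\int dt/\sqrt r\le C\min\{1,\ell\}$. Hence
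\bq\label{Pp}
P_+=\int_{\Gamma_g}\frac{P_-}{2r}\,dt+O(\kappa\eta\ell),\qquad-\big(\tfrac1{20}+C\kappa\big)\eta\ell\le P_+\le\big(\tfrac{11}{20}+C\kappa\big)\eta\ell .
\eq
This improves the third bound.

To estimate $P_-$ we need the geometry of $\Omega_1$. We have $D_+g=0$ and $D_+\pa_rg=-\pa_ru\,\pa_rg$, with $\pa_rg=\frac12$ on the front. Therefore
\[
D_-g=-2\pa_rg=-1+O\big(\kappa(\sqrt r-\sqrt g)\big),\qquad|D_-(r-g)|\le C\kappa\frac{r-g}{\sqrt r}.
\]
So along the part in $\Omega_1$ of the incoming characteristic from $(0,1+x)$, where $0<x\le\kappa$, we have $r-g=(1+O(\kappa))\beta$ with $\beta=x/2$. On that part,
\[
\int\frac\ell r\,dt\le(1+C\kappa)\int_{g_0}^\infty\frac{\log(1+\beta/g)}{g+\beta}\,dg\le(1+C\kappa)\min\Big\{\frac{\pi^2}6,\frac\beta{g_0}\Big\}.
\]
By \eqref{P}, $P_-=\eta f'(x)-\int P_+/(2r)\,dt+O(\kappa\eta)$, where the integral is over the same part. If $x\le g_0^2$, the integral is $O(\eta g_0)$, so $-C\kappa\eta\le P_-\le(1+C\kappa)\eta$. If $x\ge g_0^2$, then \eqref{Pp} gives
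\bq\label{Pm}
\frac12<1-\frac{11\pi^2}{240}-C\kappa\le\frac{P_-}\eta\le1+\frac{\pi^2}{240}+C\kappa<\frac{11}{10}.
\eq
This improves the second bound, and \eqref{b2} follows by continuity.

\medskip\noindent{\bf Step 2. The scattered wave is steep.}
By Step 1, $\Gamma_{g_0}$ meets $\Sigma$ at a point $(t_1,r_1)$ with $t_1\le2$ and $\kappa/4\le r_1\le\kappa$. The incoming characteristics with $x\le g_0^2$ cross $\Gamma_{g_0}$ at radii below $2g_0$. So \eqref{Pm} holds on $\Gamma_{g_0}$ for $2g_0\le r\le r_1$. By \eqref{Pp},
\bq\label{steep}
P_+(t_1,r_1)\ge\big(\tfrac14-C\kappa\big)\eta\log\frac{r_1}{g_0}-C\eta\ge\frac\kappa5
\eq
for small $\eta$, because $\eta\log(1/g_0)=\kappa$. This lower bound is independent of $\eta$.

\medskip\noindent{\bf Step 3. The scattered wave breaks.}
Constants may now depend on $\kappa$, but not on $\eta$. Consider the part of $\{0\le t\le T\}$ that lies to the right of $\Sigma$ for $t\le t_1$, and to the right of $\Gamma_{g_0}$ for $t\ge t_1$. As long as $|u|\le1/2$ there, it is contained in $\{r\ge\kappa/4\}$. Followed backward in time, characteristics and lines of constant $r$ can leave it only through $t=0$ or $\Sigma\cap\Omega$. On these curves, $|\zeta_\pm|+|E|\le C\eta$ by \eqref{amp}. So \eqref{rad} and Gr\"onwall's lemma give
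\[
|a|+|u|+|E|+|\pa_rE|\le C\eta
\]
in the whole region, if $\eta$ is small.

Let $w=-\pa_r\zeta_+$ and $k=1/r+\tilde\nu$. Along $\Gamma_{g_0}$, for $t\ge t_1$, equations \eqref{rad} give
\[
D_+w=-(w-k)\,\pa_ru+O(\eta),\qquad-\pa_ru=\tfrac12\big(w+D_+a+u/r\big).
\]
The substitution $\tilde w=e^{-a/2}(w-k)+k$ removes $D_+a$, and leaves
\[
D_+\tilde w=\tfrac12\tilde w(\tilde w-k)+O(\eta)(1+\tilde w^2).
\]
Thus $y=\sqrt r\,e^{\tilde\nu t/2}\tilde w$ satisfies
\[
y'=\frac{e^{-\tilde\nu t/2}}{2\sqrt r}\,y^2+O(\eta)(1+y^2).
\]
By \eqref{rad2} and \eqref{steep}, $y(t_1)\ge\kappa/6$. Since $r\le2T$ and $\tilde\nu T\le\kappa$, we have $y'\ge y^2/(4\sqrt{2T})$ for small $\eta$. Therefore $y$ blows up no later than $2+24\sqrt{2T}/\kappa$. This is less than $T=\kappa^{-3}$ for small $\kappa$. The contradiction proves (ii). \qed

\end{document}
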